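\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
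\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{renumerate}{\begin{enumerate}[label={\textup{(\roman*)}}]}{\end{enumerate}}

\title[Conic bundles in characteristic two and the fibration method]
{Conic bundles in characteristic two and\\ the fibration method over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the third unramified cohomology group of a conic bundle over a surface over a finite field
of characteristic~$2$ vanishes. This is the case left open by the theorem of Parimala and Suresh.
The proof rests on a fibration method that allows wildly ramified degenerate fibers.
It also gives the $p$-adic integral Tate conjecture for $1$-cycles on Severi--Brauer and quadric fibrations
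over surfaces with finite Brauer group, and a fibration theorem for zero-cycles of degree~$1$
over global function fields with no restriction on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let~$X$ be a smooth projective variety of dimension~$d$ over a finite field~$k$ of characteristic~$p$.
The \emph{integral Tate conjecture for $1$-cycles} predicts that the cycle map
\begin{equation*}
\cl_X \colon \CH_1(X) \otimes \ZZ_\ell \to \rH^{2d-2}(X, \ZZ_\ell(d-1))
\end{equation*}
is surjective for every prime~$\ell$; for~$\ell = p$ the target is logarithmic de Rham--Witt cohomology.
Its arithmetic interest comes from the work of Saito~\cite{Sai} and Colliot-Th\'el\`ene~\cite{CT99},
who related it to the local-global principle for zero-cycles over global function fields.
For~$d = 3$ the torsion in the cokernel is governed by the birational invariant~$\rH^3_\nr(X, \QQ/\ZZ(2))$.
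Colliot-Th\'el\`ene and Kahn~\cite[\S5]{CK} asked whether unramified cohomology of degree~$3$ vanishes for all threefolds
over finite fields, and conjectured that it does for the geometrically uniruled ones.

The basic test case is that of a {\sf conic bundle}, by which we mean a morphism~$f \colon X \to S$
whose generic fiber is a smooth conic.
Parimala and Suresh~\cite{PS} proved the vanishing for conic bundles over surfaces when~$p \ne 2$,
and Pirutka~\cite{Pi} extended their argument to Severi--Brauer varieties of prime index different from~$p$.
Tian~\cite{Ti} treated fibrations in geometrically rational surfaces, with coefficients prime to~$p$.
The unramified cohomology group of a conic bundle is killed by~$2$,
so results with coefficients prime to~$p$ give no information about it when~$p = 2$.
The purpose of this paper is to settle this case.

\subsection{One-cycles}

Our main result is the following.

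\begin{theorem}
\label{thm:conic}
Let~$X$ be a smooth projective threefold with a conic bundle~$f \colon X \to S$
over a smooth projective surface over a finite field of characteristic~$2$.
Then~$\rH^3_\nr(X, \QQ/\ZZ(2)) = 0$.
\end{theorem}

Together with~\cite{PS}, this proves the vanishing over all finite fields.
Nothing is assumed about the degenerate fibers, and the Tate conjecture for~$S$ is not needed.
We deduce Theorem~\ref{thm:conic} from a statement that holds in any characteristic and any relative dimension.
Recall that the cokernel of the $p$-adic cycle map of a surface~$S$ is the Tate module~$T_p\Br(S)$, which is torsion free.

\begin{theorem}
\label{thm:tate}
Let~$f \colon X \to S$ be a morphism from a smooth projective variety to a smooth projective surface
over a finite field of characteristic~$p$.
Assume that the generic fiber is a Severi--Brauer variety or a smooth quadric of positive dimension.
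Then, for~$\ell = p$, the map
\begin{equation*}
f_* \colon \Coker(\cl_X) \to \Coker(\cl_S) = T_p\Br(S)
\end{equation*}
is injective. In particular, if~$\Br(S)$ is finite, the $p$-adic integral Tate conjecture holds for $1$-cycles on~$X$.
\end{theorem}

\subsection{Application to zero-cycles}

Let~$K$ be the function field of a curve over~$k$.
Colliot-Th\'el\`ene's conjecture~\cite{CT99} predicts that a smooth projective $K$-variety~$\mathsf X$ has a zero-cycle of degree~$1$
as soon as it has a family of local zero-cycles of degree~$1$ orthogonal to~$\Br(\mathsf X)$.
Over number fields Salberger~\cite{Sal} proved this for conic bundles over~$\PP^1$.
His method was extended to other bases and fibers, see~\cite{CT00,W},
and Harpaz and Wittenberg~\cite{HW} finally showed that the conjecture is compatible with rationally connected fibrations.
Over function fields, besides~\cite{PS,Ti}, there is a version of the fibration method due to Boughattas~\cite{Bo}.
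As far as we know, none of these works covers wild degenerations of the kind shown in Example~\ref{ex:wild} below.

\begin{theorem}
\label{thm:zero}
Let~$\mathsf X \to \mathsf C$ be a dominant morphism of smooth projective geometrically integral $K$-varieties,
where~$\mathsf C$ is a curve and the generic fiber is smooth and separably rationally connected.
Assume one of the following:
\begin{renumerate}
\item
\label{it:hp}
A regular projective model of~$\mathsf C$ has finite Brauer group, and for all but finitely many closed points~$c \in \mathsf C$
the fiber~$\mathsf X_c$ has a zero-cycle of degree~$1$ over~$K(c)$ if it has an adelic point.
\item
\label{it:bm}
$\mathsf C = \PP^1$, the generic fiber is rational over a separable closure of~$K(\mathsf C)$,
and for all but finitely many closed points~$c$ the fiber~$\mathsf X_c$ has a zero-cycle of degree~$1$ over~$K(c)$
if it has an adelic point orthogonal to~$\Br(\mathsf X_c)$.
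\end{renumerate}
If~$\mathsf X$ has a family of local zero-cycles of degree~$1$ orthogonal to~$\Br(\mathsf X)$, it has a zero-cycle of degree~$1$.
\end{theorem}

\begin{corollary}
\label{cor:examples}
Over any global function field, the Brauer--Manin obstruction is the only obstruction
\begin{renumerate}
\item
to the existence of a zero-cycle of degree~$1$ on a smooth projective variety fibered over~$\PP^1$
whose generic fiber is a Severi--Brauer variety or a smooth quadric of positive dimension;
\item
to the existence of a rational point on a smooth quartic del Pezzo surface with a conic bundle.
\end{renumerate}
\end{corollary}

\subsection{Outline of the proof}

To construct curves on~$X$ we look for curves~$C \subset S$ over which~$f$ has a section.
By the Hasse principle this is a condition on the branches of~$C$ along a divisor~$D$ containing the discriminant.
For a standard conic bundle in odd characteristic, whether a transversal branch lifts depends only on the point where it meets~$D$.
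This fails in characteristic~$2$.

\begin{example}
\label{ex:wild}
For~$p = 2$ the conic bundle~$x^2 + txy + uy^2 = tz^2$ over the $(u,t)$-plane has smooth total space,
and all its geometric fibers over~$t = 0$ are double lines.
By formula~\eqref{eq:schmid} below, a branch~$u = u_0 + u_1t + u_2t^2 + \cdots$ with~$u_i \in k$
lifts if and only if~$\Tr_{k/\FF_2}(u_2) = 0$.
\end{example}

We therefore carry out Salberger's construction on the thickenings~$nD$. There are three steps.

First, we show that the ramification of a Brauer class is detected by its values on branches,
and that each character of finite order of~$\Pic(nD)$ comes from~$\rH^3_D(S,\Gm)$;
see Propositions~\ref{prop:detect} and~\ref{prop:characters}.
These two facts produce a collection of branches on~$X$ whose image in~$\Pic(nD)$ agrees with a line bundle on~$S$
modulo a given subgroup of finite index.

Next, we complete this collection to the set of all branches of a global curve; see Proposition~\ref{prop:moving}.
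Here one has to avoid a circle: a larger~$n$ forces a curve of larger degree, hence more branches,
and each new branch has to be controlled to some order.
We break the circle by constructing arbitrarily many auxiliary branches
whose liftability is guaranteed by a jet of one fixed order.

Finally, we lift the curve to~$X$ using the arithmetic of the fibers. This is done in~\S\ref{sec:proofs}.

\subsection*{Conventions}

Throughout, $k$ is a finite field of characteristic~$p$, and varieties are integral.
A {\sf local field} is a field~$E = k'((\tau))$ with~$k'/k$ finite.
Cohomology is \'etale unless stated otherwise, and~$\ZZ/p^r(j) = W_r\Omega^j_{\log}[-j]$.
For an abelian group~$M$ we write~$M[p]$ for its $p$-torsion and~$M\{p\}$ for its $p$-primary torsion.
Compatibilities between pairings are understood up to a universal sign.

\section{Branches and ramification}

\subsection{Logarithmic forms}

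On a smooth $k$-variety let~$B^1 \subset Z^1 \subset \Omega^1$ be the sheaves of exact and closed forms,
let~$\mathrm C$ be the Cartier operator, and set~$\nu = \Omega^1_{\log}$.
There are exact sequences of \'etale sheaves, see~\cite{Mi76}:
\begin{equation}
\label{eq:nu}
0 \to \Gm \xrightarrow{\ p\ } \Gm \xrightarrow{\ \dlog\ } \nu \to 0,
\qquad
0 \to \nu \to \Omega^1 \xrightarrow{\ \mathrm C^{-1} - 1\ } \Omega^1/B^1 \to 0.
\end{equation}
The sheaves~$Z^1$ and~$\Omega^1/B^1$ are vector bundles for the module structure given by Frobenius.
The following lemma is immediate from~\eqref{eq:nu}.

\begin{lemma}
\label{lem:affine}
If~$W$ is smooth and affine, then~$\rH^i(W,\nu) = 0$ for~$i \ge 2$.
Consequently, $\Br(W)$ is $p$-divisible and~$\rH^3(W,\Gm)\{p\} = 0$.
Moreover, any element of~$\Br(W)[p]$ is the class~$[\omega]$ of a $1$-form.
\end{lemma}

Over a local field the invariant of~$[\omega]$ is given by Schmid's formula
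\begin{equation}
\label{eq:schmid}
\inv[\omega] = \tfrac1p \Tr_{k'/\FF_p} \Res(\omega) \in \QQ/\ZZ.
\end{equation}

If~$X$ is smooth and projective of dimension~$d$, then for every prime~$\ell$ there is a Pontryagin duality
\begin{equation}
\label{eq:duality}
\rH^3(X,\Gm)\{\ell\} \times \rH^{2d-2}(X,\ZZ_\ell(d-1)) \to \QQ_\ell/\ZZ_\ell,
\end{equation}
and the second group is a finitely generated $\ZZ_\ell$-module.
Indeed, the first group is~$\rH^3(X,\QQ_\ell/\ZZ_\ell(1))$, so this is Poincar\'e duality for~$\ell \ne p$
and Milne's duality~\cite{Mi76,Mi86} for~$\ell = p$.
Pairing with the class of a curve is the pullback to its normalization~$C$, followed by the isomorphism~$\rH^3(C,\Gm) \cong \QQ/\ZZ$,
and pushforward is adjoint to pullback; see~\cite{Gr} for~$\ell = p$.

\subsection{Branches}

Let~$X$ be a $k$-variety and let~$Y \subset X$ be a closed subset.

\begin{definition}
A {\sf branch} of~$X$ along~$Y$ is a $k$-morphism~$b \colon \Spec(\cO_E) \to X$, where~$E$ is a local field,
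such that~$b^{-1}(Y)$ is the closed point. The image of this point is the {\sf center} of~$b$.
We denote by~$\rZ(X,Y)$ the free abelian group on branches, and call its elements {\sf local cycles}.
\end{definition}

The third cohomology of~$\Gm$ on~$\Spec(\cO_E)$ with support in the closed point is~$\Br(E) = \QQ/\ZZ$.
Thus, by pullback, any~$\gamma \in \rH^3_Y(X,\Gm)$ defines a character
\begin{equation*}
\rZ(X,Y) \to \QQ/\ZZ, \qquad z \mapsto \gamma(z).
\end{equation*}
If near the center of~$b$ the class~$\gamma$ is the boundary of a Brauer class~$\alpha$ on the complement of~$Y$,
then~$\gamma(b) = \inv(b^*\alpha)$, and we also denote this number by~$\alpha(b)$.
If~$C \to X$ is a morphism from a smooth projective curve whose image is not in~$Y$, then
\begin{equation}
\label{eq:sum}
\gamma\vert_C = \sum_b \gamma(b) \quad \text{in~$\rH^3(C,\Gm) = \QQ/\ZZ$},
\end{equation}
where~$b$ runs over the completions of~$C$ at the points above~$Y$.

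The prime-to-$p$ part of the next result is the usual basis of Harari's formal lemma~\cite{Ha}.
For the $p$-part we use Kato's refined Swan conductor~\cite{Ka89}.
Closely related results over local fields are proved in~\cite{SS,BN,KM}; we include the short argument that we need.

\begin{proposition}
\label{prop:detect}
Let~$X$ be smooth and let~$Y \subset X$ be a divisor.
\begin{renumerate}
\item
\label{it:detect-br}
If~$\alpha \in \Br(X \setminus Y)$ vanishes on all branches along~$Y$, then~$\alpha \in \Br(X)$.
\item
\label{it:detect-h3}
If~$\gamma \in \rH^3_Y(X,\Gm)\{p\}$ vanishes on all branches along~$Y$, then~$\gamma = 0$.
\end{renumerate}
\end{proposition}

\begin{proof}
\ref{it:detect-br}
By purity~\cite{Ce} it is enough to extend~$\alpha$ over the generic points of~$Y$.
So, we may shrink~$X$ and assume that it is affine with \'etale coordinates~$(u,t) = (u_1,\dots,u_{d-1},t)$
and that~$Y = \{t = 0\}$ is irreducible.
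Assume that~$\alpha$ does not extend.
Passing to a multiple, we may assume that~$\ell\alpha$ extends for a prime~$\ell$.
If~$\ell \ne p$, the value of~$\alpha$ on a transversal branch centered at~$y \in Y$
is the value of its residue on the Frobenius element of~$y$.
This contradicts the Chebotarev theorem.

Let~$\ell = p$. Since~$\Br(X)$ is $p$-divisible and vanishes on branches, we may assume that~$p\alpha = 0$, so that~$\alpha = [\omega]$.
Choose~$\omega \in t^{-n}\Omega^1_X(\log Y)$ with~$n \ge 0$ minimal, allowing further shrinking of~$X$.
Write its leading term as
\begin{equation*}
t^{-n}(\eta + h \dlog t), \qquad \eta \in \Omega^1_Y,\quad h \in \cO_Y.
\end{equation*}
If~$n = 0$, then~\eqref{eq:schmid} gives~$\Tr h(y) = 0$ for all closed points~$y \in Y$.
By the Chebotarev theorem~$h = c^p - c$ for some~$c \in \cO_Y$, so~$\alpha$ extends.

Assume~$n > 0$. The leading term of~$d\omega$ is
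\begin{equation*}
t^{-n}(d\eta + \theta \wedge \dlog t), \qquad \text{where~$\theta = n\eta + dh$}.
\end{equation*}
Suppose it is zero. If~$p \nmid n$, the leading term of~$\omega$ is that of~$-d(ht^{-n}/n)$.
If~$p \mid n$, we can write~$h = c^p$ and~$\eta = \mathrm C^{-1}\eta' + dg$,
and the leading term of~$\omega$ is that of~$\mathrm C^{-1}(t^{-n/p}(\eta' + c\dlog t)) + d(gt^{-n})$.
In both cases~$n$ is not minimal. Thus, either~$\theta \ne 0$, or else~$\theta = 0$, $d\eta \ne 0$, and~$p \mid n$.

Consider a branch with~$t = \tau^e$ and change its coordinates~$u$ by~$\delta = w\tau^N$, where~$w$ is a constant vector.
The pullback of~$\omega$ changes by the contraction~$\iota_\delta d\omega$,
an exact form, and a regular multiple of~$\tau^{2N - en}\dlog\tau$.
Hence, if~$2N > en$, its residue changes by~$\Res(\iota_\delta d\omega)$.

If~$\theta$ is nonzero at a closed point~$y$, take the branch~$t = \tau$, $u = u(y)$ over~$k(y)$, and~$N = n$.
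The residue changes by~$\theta_y(w)$.
If~$\theta = 0$ and~$d\eta$ is nonzero at~$y$, take the branch~$t = \tau^2$, $u = u(y) + v\tau$, and~$N = 2n-1$.
Then~$2N > 2n$ because~$n \ge 2$, and the residue changes by~$(d\eta)_y(w,v)$.
In either case we can choose the vectors so that the change has nonzero trace.
By~\eqref{eq:schmid}, $\alpha$ takes different values on two branches, a contradiction.

\ref{it:detect-h3}
By Lemma~\ref{lem:affine}, on any affine open subset~$\gamma$ is the boundary of a Brauer class,
hence it vanishes there by~\ref{it:detect-br}.
Let~$\cH^q_Y$ be the Zariski sheaf associated with~$W \mapsto \rH^q_{Y \cap W}(W,\Gm)$.
As the local rings of~$X$ are regular, $\cH^0_Y = \cH^2_Y = 0$, and~$\cH^1_Y$ is the flasque sheaf of divisors supported on~$Y$.
Therefore, $\rH^3_Y(X,\Gm)$ embeds into~$\rH^0(X,\cH^3_Y)$, and~$\gamma = 0$.
\end{proof}

\subsection{Characters of Picard groups}
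\label{ss:pic}

Let~$S$ be a smooth projective surface with function field~$F$,
and let~$D \subset S$ be a reduced divisor such that~$U = S \setminus D$ is affine.
We denote a local equation of~$D$ by~$t$ and set
\begin{equation*}
P_n = \Pic(nD).
\end{equation*}
Since~$k$ is finite, the classes in~$P_n$ of degree zero on all components of~$D$ form a finite group.

A branch~$b$ of~$S$ along~$D$ with center~$s$ makes~$\cO_E$ a finite $\hO_{S,s}$-module of projective dimension~$1$.
Its zeroth Fitting ideal is principal, and we call a generator~$g_b$ the {\sf equation} of~$b$.
It is a power of the equation of the image of~$b$, with exponent the degree of~$b$ onto this image.
As~$g_b$ is coprime to~$t$, it defines an effective Cartier divisor on~$nD$. We obtain a homomorphism
\begin{equation}
\label{eq:class}
\rZ(S,D) \to P_n, \qquad z \mapsto [z]_n.
\end{equation}
Fitting ideals commute with base change, so this Cartier divisor depends only on the map~$\hO_{S,s} \to \cO_E/t^n$.
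In particular, it is unchanged by small perturbations of~$b$.

Restriction to a finite extension of local fields multiplies invariants by the degree.
Thus, the value~$\gamma(z)$ for~$\gamma \in \rH^3_D(S,\Gm)$ depends only on the divisors on the schemes~$\Spec(\hO_{S,s})$
defined by~$z$, and in this subsection we identify~$z$ with these divisors.
The description of~$P_n$ by Cartier divisors then shows that~\eqref{eq:class} is surjective, with kernel generated by
\begin{enumerate}[label={\textup{(\alph*)}}]
\item
\label{it:principal}
the local cycles of functions~$g \in F^\times$ that are units at the generic points of~$D$, and
\item
\label{it:modulus}
the divisors of elements~$g$ of the fraction field of~$\hO_{S,s}$ such that~$g \equiv 1 \bmod t^n$
at all height one primes containing~$t$.
\end{enumerate}

\begin{lemma}
\label{lem:modulus}
The character defined by any~$\gamma \in \rH^3_D(S,\Gm)\{p\}$ factors through~$P_n$ for~$n \gg 0$.
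\end{lemma}

\begin{proof}
It vanishes on~\ref{it:principal} by~\eqref{eq:sum} and~\eqref{eq:duality}, since a principal divisor has zero cycle class.

By Lemma~\ref{lem:affine}, on the members of a finite affine cover of~$S$ the class~$\gamma$ is the boundary of Brauer classes.
Choose a finite separable extension~$F'/F$ splitting all of them, and~$\xi \in F'$ with trace~$1$.
Then~$\mathrm{N}_{F'/F}(1 + y\xi) = 1 + y + \cdots$ is a fixed polynomial in~$y$ over~$F$.
By Hensel's lemma there is an~$n$, depending only on the poles of its coefficients along~$D$,
such that any~$g$ as in~\ref{it:modulus} is a norm from~$F' \otimes_F F_{\mathfrak p}$.
Here~$\mathfrak p$ is any height one prime of~$\hO_{S,s}$ containing~$t$, and~$F_{\mathfrak p}$ is the corresponding complete field.

Let~$\alpha$ be the Brauer class representing~$\gamma$ near~$s$.
By the projection formula, $\alpha \cup g$ vanishes in~$\rH^3(F_{\mathfrak p},\QQ/\ZZ(2))$ for these primes.
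At any other height one prime~$\mathfrak q$ its residue is~$v_{\mathfrak q}(g)\,\alpha\vert_{\mathfrak q}$.
The invariants of all residues add up to zero by the reciprocity law for two-dimensional local rings~\cite[\S1]{Ka86}.
Hence~$\gamma$ vanishes on the divisor of~$g$.
\end{proof}

The converse is a duality statement of the type studied in~\cite{JSZ}.
We prove it by the method of~\cite{Mi76}.

\begin{proposition}
\label{prop:characters}
For any character~$\chi \colon P_n \to \QQ/\ZZ$ of finite order there is~$\gamma \in \rH^3_D(S,\Gm)$
such that~$\gamma(z) = \chi([z]_n)$ for all~$z$.
If~$\chi$ is $p$-primary, $\gamma$ can be chosen $p$-primary.
\end{proposition}

\begin{proof}
We treat each primary component separately.
If~$m$ is prime to~$p$, then~$P_n/m = \Pic(D)/m$ embeds into~$\rH^2(D,\mu_m)$.
The latter group is dual to~$\rH^3_D(S,\mu_m)$ by Poincar\'e duality, and the claim follows.

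Assume next that~$p\chi = 0$.
Let~$\hS$ be the formal completion of~$S$ along~$D$, so that~$\Pic(\hS) = \varprojlim P_n$.
Consider the following complexes in degrees~$0$ and~$1$:
\begin{equation*}
\mathcal K = \big[\Omega^1 \xrightarrow{\ \mathrm C^{-1} - 1\ } \Omega^1/B^1\big],
\qquad
\mathcal K' = \big[Z^1 \xrightarrow{\ \mathrm C - 1\ } \Omega^1\big].
\end{equation*}
Wedge product and the Cartier operator pair them into the complex~$[\Omega^2 \xrightarrow{\,\mathrm C - 1\,} \Omega^2]$,
whose third hypercohomology on~$S$ is~$\FF_p$.
This pairing makes the terms of~$\mathcal K$ Serre dual to those of~$\mathcal K'$, taken in the opposite order~\cite[\S1]{Mi76}.
For a vector bundle~$\mathcal E$, formal duality~\cite[Chapter~III, \S3]{Har} identifies the profinite
group~$\rH^{2-i}(\hS, \mathcal E^\vee \otimes \Omega^2)$ with the dual of~$\rH^i_D(S,\mathcal E)$.
By the five lemma we obtain a Pontryagin duality between
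\begin{equation*}
\rH^2_D(S,\nu) = \HH^2_D(S,\mathcal K)
\qquad\text{and}\qquad
\HH^1(\hS, \widehat{\mathcal K}'),
\end{equation*}
where hypercohomology can be computed in the Zariski topology.

By Cartier's theorem, $\dlog$ identifies~$\cO_{\hS}^\times/p$ with the zeroth cohomology sheaf of~$\widehat{\mathcal K}'$.
Hence it induces a continuous injection of profinite groups~$\Pic(\hS)/p \to \HH^1(\hS,\widehat{\mathcal K}')$.
The character~$\chi$ extends continuously to the target, so it is given by pairing with some~$\gamma \in \rH^2_D(S,\nu)$.

Let us compute this pairing on the class of a branch~$b$ with center~$s$.
This class has support in~$s$ and is represented by~$\dlog g_b$.
The germ of~$\gamma$ at~$s$ is represented by a form~$\omega$ with poles along~$D$.
So the pairing is the trace of the residue of the class of~$\omega \wedge \dlog g_b$ in~$\rH^2_s(\Omega^2)$,
that is, $\Tr\Res(b^*\omega)$.
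By~\eqref{eq:schmid} the image of~$\gamma$ in~$\rH^3_D(S,\Gm)$ has the required property.

Finally, let~$\chi$ have order~$p^r$ with~$r > 1$.
By induction~$p\chi$ is given by a $p$-primary class~$\gamma_1$.
Lemma~\ref{lem:affine} provides an exact sequence
\begin{equation*}
\Br(U)\{p\} \to \rH^3_D(S,\Gm)\{p\} \to \rH^3(S,\Gm)\{p\} \to 0,
\end{equation*}
whose first term is divisible.
By~\eqref{eq:sum}, the image of~$\gamma_1$ in the last term is orthogonal to~$\Pic(S)[p] = \rH^2(S,\ZZ_p(1))[p]$.
By~\eqref{eq:duality} it is divisible by~$p$.
Therefore, $\gamma_1 = p\gamma_2$ for a $p$-primary class~$\gamma_2$.
By Lemma~\ref{lem:modulus} the difference between~$\chi$ and the character of~$\gamma_2$ factors through some~$P_{n'}$.
It is killed by~$p$, so the previous case applies.
\end{proof}

\section{Curves with prescribed branches}
\label{sec:moving}

We keep the notation of~\S\ref{ss:pic}.
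Let~$f \colon X \to S$ be a projective morphism of varieties such that~$V = f^{-1}(U)$ is smooth over~$U$
with separably rationally connected fibers, and set~$Y = f^{-1}(D)$. In this section~$X$ may be singular along~$Y$.
We fix a finite subgroup
\begin{equation*}
A \subset \rH^3_Y(X,\Gm)
\end{equation*}
whose elements are, Zariski locally on~$X$, boundaries of Brauer classes.
A local cycle~$z \in \rZ(X,Y)$ defines a character~$z^A$ of~$A$ and, by composition with~$f$, a local cycle~$f_*z \in \rZ(S,D)$.
Our goal is the following result.

\begin{proposition}
\label{prop:moving}
There are an integer~$n_0$ and a subgroup~$\Lambda \subset P_{n_0}$ of finite index with the following property.
Let~$z \in \rZ(X,Y)$ and~$L \in \Pic(S)$ satisfy
\begin{equation}
\label{eq:condition}
[f_*z]_{n_0} - L\vert_{n_0D} \in \Lambda.
\end{equation}
Let~$N \ge 1$ and let~$U' \to U$ be a connected finite \'etale Galois cover.
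Then there is an integral curve~$C \subset S$, not contained in~$D$, such that
\begin{renumerate}
\item
\label{it:lift}
the branches of the normalization of~$C$ along~$D$ have lifts to~$X$ whose sum~$z'$ satisfies~$(z')^A = z^A$;
\item
\label{it:class}
$C \equiv L$ in~$\Pic(S)/N$, and~$U' \times_U \Spec k(C)$ is connected.
\end{renumerate}
\end{proposition}

\subsection{Approximation}

We use Newton's lemma in a form that is uniform in the residue field.
Affine varieties are equipped with fixed closed embeddings into affine spaces; poles and congruences refer to coordinates.

\begin{lemma}
\label{lem:newton}
Let~$g \colon W' \to W$ be a smooth morphism of affine $k$-varieties, let~$\alpha \in \Br(W)$, and let~$c,m \ge 1$.
There is an integer~$n$ such that for every local field~$E = k'((\tau))$ the following hold.
\begin{renumerate}
\item
If~$w' \in W'(E)$ has poles of order at most~$c$, then any point of~$W(E)$ congruent to~$g(w')$ modulo~$\tau^n$
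has a lift congruent to~$w'$ modulo~$\tau^m$.
\item
If~$w_1,w_2 \in W(E)$ have poles of order at most~$c$ and are congruent modulo~$\tau^n$, then~$\alpha(w_1) = \alpha(w_2)$.
\end{renumerate}
\end{lemma}

\begin{proof}
Cover~$W'$ by finitely many principal open sets~$\{h_i \ne 0\}$ which are standard smooth over~$W$.
Since the~$h_i$ generate the unit ideal, one of the~$h_i(w')$ has valuation bounded in terms of~$c$.
On this chart the coordinates of~$w'$ and the inverse of the Jacobian minor have poles bounded in terms of~$c$.
Newton's method now gives the first claim.

For the second, represent~$\alpha$ by an Azumaya algebra.
The scheme of isomorphisms between its two pullbacks to~$W \times W$ is smooth and affine over~$W \times W$,
and has the identity section over the diagonal.
Apply the first part, whose proof does not use integrality, to the value of this section at~$w_1$.
\end{proof}

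\subsection{Auxiliary branches}

Let~$D_i$ be a component of~$D$.
Choose an affine open subset of~$S$ with \'etale coordinates~$(u,t)$ that meets~$D$ in a nonempty open subset~$\Spec(R) = \{t = 0\}$ of~$D_i$.
The coordinates identify the completion of its ring of functions with~$R[[t]]$.
A closed point~$s \in \Spec(R)$ thus defines a branch~$R[[t]] \to k(s)[[t]]$, with equation~$u_s = u - u(s) \in \hO_{S,s}$.

\begin{lemma}
\label{lem:supply}
There are an integer~$n_0$ and sets~$G_i$ of closed points of~$D_i$ as above, such that
\begin{renumerate}
\item
for each~$s \in G_i$, all branches~$u_s = t^{n_0}w(t)$ with~$w \in k(s)[[t]]$ have lifts~$b$ to~$X$
for which~$b^A$ depends only on~$s$;
\item
for some~$c \ge 1$, the number of points of degree~$cj$ in~$G_i$ tends to infinity with~$j$.
\end{renumerate}
\end{lemma}

\begin{proof}
Let~$\kappa$ be an algebraic closure of~$k(D_i)$.
A smooth projective separably rationally connected variety over~$\kappa((t))$ has a rational point,
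see~\cite{dJS} and~\cite[\S7]{CT11}.
Hence the morphism~$\Spec \kappa[[t]] \to S$ lifts to~$X$.
The lift factors through an affine open subset~$X^\circ$, lying over our chart,
on which all elements of~$A$ are boundaries of Brauer classes of the affine variety~$X^\circ \cap V$.

Truncate the lift at a high order.
The remaining coefficients, together with the inverses of the leading coefficients of the functions
needed for a standard smooth chart and its Jacobian minor, generate an $R$-algebra~$R' \subset \kappa$ of finite type.
Newton's method over~$R'$ gives an $S$-morphism~$\Spec R'[[t]] \to X^\circ$.
Note that~$\Spec(R') \to \Spec(R)$ is a dominant morphism of curves, possibly inseparable.

Let~$G_i$ consist of the points~$s$ that have a preimage in~$\Spec(R')$ with residue field~$k(s)$.
Let~$c$ be the degree over~$k$ of the constant field of this curve, and let~$q = |k|$.
By Weil's estimate the curve has at least a constant times~$q^{cj}/j$ closed points of degree~$cj$ for~$j \gg 0$.
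Only~$O(q^{cj/2})$ of them have an image of smaller degree. This proves the second claim.

For~$s \in G_i$, specialization lifts the branch~$u_s = 0$ to~$X^\circ$.
The corresponding points of~$X^\circ \cap V$ have poles bounded independently of~$s$.
The first claim therefore follows from Lemma~\ref{lem:newton}.
\end{proof}

We fix~$n_0$ and call the lifts in Lemma~\ref{lem:supply} {\sf auxiliary branches}.

\begin{lemma}
\label{lem:lattice}
For each~$i$ there is a class~$\lambda_i \in P_{n_0}$, of positive degree on~$D_i$ and degree zero on the other components,
with the following property.
Given a finite set of closed points of~$D$, for all~$j \gg 0$ there is a sum~$\Gamma$ of auxiliary branches
lying over distinct points of~$G_i$ outside this set, such that~$[f_*\Gamma]_{n_0} = j\lambda_i$ and~$\Gamma^A = 0$.
\end{lemma}

\begin{proof}
Fix a class~$\mu \in P_{n_0}$ of degree~$e > 0$ on~$D_i$ and degree zero on the other components.
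Let~$M$ be a positive integer that kills~$A$ and the torsion of~$P_{n_0}$.
For auxiliary branches~$b$ over points of degree~$cj$, the number of possible pairs~$([f_*b]_{n_0}, b^A)$ is bounded independently of~$j$.
So, for~$j \gg 0$, we find~$eM$ such branches over distinct points outside the given set, all giving the same pair.
Let~$\Gamma$ be their sum. Then~$\Gamma^A = 0$.
Since~$e[f_*b]_{n_0} - cj\mu$ is torsion, we have~$[f_*\Gamma]_{n_0} = jcM\mu$.
It remains to set~$\lambda_i = cM\mu$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moving}}

Let~$\Lambda$ be the subgroup generated by the~$\lambda_i$; it has finite index in~$P_{n_0}$.
Let~$z$ and~$L$ satisfy~\eqref{eq:condition}.

\smallskip
\emph{Step 1: making~$f_*z$ reduced.}
We add to~$z$ multiples of its branches by an integer that kills~$A$ and~$P_{n_0}/\Lambda$.
This preserves~$z^A$ and~\eqref{eq:condition}, so we may assume that~$z$ is a sum of branches.

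The image in~$S$ of one of them is a map~$\varphi \colon k(s)[[u,v]] \to \cO_E$.
After a small perturbation~$\varphi(u)$ is not a $p$-th power, so~$E$ is a finite separable extension of~$k(s)((\varphi(u)))$.
After a further perturbation~$\varphi(v)$ generates this extension, so the branch is birational onto its image.
We can also arrange that the images of all branches of~$z$ are distinct.
By Lemma~\ref{lem:newton} the perturbed branches lift to~$X$ with the same characters of~$A$,
and their classes in~$P_{n_0}$ are unchanged.
Thus, we may assume that for each~$s \in D$ the product~$g_s$ of the equations of the branches of~$f_*z$ centered at~$s$ is reduced.

\smallskip
\emph{Step 2: choosing the order of approximation.}
Let~$g' \equiv g_s \bmod t^n$ with~$n \gg 0$.
Since~$g_s$ is reduced and~$k$ is perfect, $dg_s$ is nonzero at the generic point of each of its branches.
By Newton's method each branch has a small perturbation on which~$g'$ vanishes.
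The product of the equations of these perturbations is congruent to~$g_s$, up to a unit, modulo a high power of~$t$.
Hence it is reduced, and so it divides~$g'$.
It has the same intersection number with~$D$ as~$g'$, so the two agree up to a unit.

Using Lemma~\ref{lem:newton} again, we can therefore fix~$n \ge n_0$ such that, for all centers~$s$ and all such~$g'$,
the branches of~$g'$ have lifts to~$X$ with the same characters of~$A$ as the corresponding branches of~$z$.

\smallskip
\emph{Step 3: adding auxiliary branches.}
Choose closed points~$y_1,\dots,y_h \in U$ whose Frobenius elements represent all conjugacy classes of the Galois group of~$U'/U$.
Choose a smooth ample curve~$D_0 \not\subset D$ that avoids these points and the centers of~$f_*z$, see~\cite{Po}.
Let~$H$ be an ample class, and let~$m$ be a large multiple of~$N \cdot |P_{n_0}/\Lambda|$.
Then~$(L + mH)\vert_{n_0D} - [f_*z]_{n_0}$ is a combination of the~$\lambda_i$ with large positive coefficients.
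By Lemma~\ref{lem:lattice} there is a sum~$\Gamma$ of auxiliary branches over distinct points,
away from~$D_0$ and the centers of~$f_*z$, such that~$\Gamma^A = 0$ and
\begin{equation}
\label{eq:match}
[f_*(z + \Gamma)]_j = (L + mH)\vert_{jD}
\end{equation}
for~$j = n_0$.

We now perturb~$\Gamma$ so that~\eqref{eq:match} holds for~$j = n$.
Assume it holds for some~$j$ with~$n_0 \le j < n$.
The kernel of~$P_{j+1} \to P_j$ is a quotient of~$\rH^1(D,\cO_D(-jD))$.
Let~$\Delta \subset D$ be the reduced divisor of the centers of~$f_*\Gamma$.
If we add~$c_st^j$, with~$c_s \in k(s)$, to the equation at each~$s \in \Delta$,
the class in~$P_{j+1}$ changes by the image of~$(c_st^j/u_s)_s$ under the connecting map
\begin{equation*}
\rH^0\big(\Delta, \cO_D(\Delta - jD)\vert_\Delta\big) \to \rH^1(D,\cO_D(-jD)).
\end{equation*}
For~$m \gg 0$ the divisor~$\Delta$ has large degree on every component of~$D$, so this map is surjective for all~$j < n$.
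Thus, we can pass from~$j$ to~$j+1$.
Since~$j \ge n_0$, the perturbed branches still have auxiliary lifts, and the equality~$\Gamma^A = 0$ is preserved.

\smallskip
\emph{Step 4: constructing the curve.}
By Step~3, the line bundle~$(L + mH)\vert_{nD}$ has a section~$\sigma$ whose zero divisor is given by~$f_*(z + \Gamma)$.
It is invertible on the fixed finite scheme~$nD \cap D_0$.
By Dirichlet's theorem for the curve~$D_0$, every ray class of large degree with this modulus contains a closed point.
Hence, for~$m \gg 0$, the section~$\sigma$ extends to~$nD + D_0$ so that its zero scheme on~$D_0$ is a single reduced point.
By Serre vanishing it extends further to~$S$, and we can require its zero divisor~$C$
to pass through the points~$y_1,\dots,y_h$ and to be smooth there.

Every component of~$C$ meets the ample curve~$D_0$, so~$C$ is integral.
Property~\ref{it:lift} follows from Step~2 and Lemma~\ref{lem:supply}.
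The class of~$C$ is~$L + mH \equiv L \bmod N$.
Finally, the image of the Galois group of~$k(C)$ in that of~$U'/U$ meets every conjugacy class,
hence it is the whole group. This proves~\ref{it:class}. \qed

\begin{remark}
\label{rem:adelic}
Each closed fiber of~$V \to U$ has a rational point by Esnault's theorem~\cite{Es}.
By Hensel's lemma, the fiber~$V_{k(C)}$ has an integral point at each place of~$k(C)$ lying over~$U$.
Together with the lifts in~\ref{it:lift}, these points form an adelic point of~$V_{k(C)}$.
\end{remark}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{The integral Tate conjecture}

Let~$f \colon X \to S$ be as in Theorem~\ref{thm:tate}.
Choose~$D$ so that~$U$ is affine and~$V \to U$ is a smooth family of Severi--Brauer varieties or quadrics.
We call a curve {\sf vertical} if it lies in a closed fiber of~$V \to U$.

\begin{lemma}
\label{lem:vertical}
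If~$\beta \in \rH^3(X,\Gm)[p]$ vanishes on all vertical curves, it lifts to~$\rH^3_Y(X,\Gm)[p]$.
\end{lemma}

\begin{proof}
Lift~$\beta$ to~$\tilde\beta \in \rH^2(X,\nu)$. It is enough to show that~$\tilde\beta\vert_V = 0$.
Note that~$\tilde\beta$ also vanishes on the normalizations of vertical curves, since their Brauer groups are zero.

\'Etale locally, $V \to U$ is a product with a projective space or a split quadric~$Q$.
We have~$\rH^{>0}(Q,\cO) = 0$, and the only nonzero cohomology of~$\Omega^1_Q$ is~$\rH^1(Q,\Omega^1) = \Pic(Q) \otimes k$.
Let~$\mathcal P$ be the relative Picard sheaf of~$V/U$.
Since~$B^1 \cong \cO/\cO^p$, both~$\Omega^1$ and~$\Omega^1/B^1$ have first direct image~$\mathcal P \otimes \cO_U$ and no higher ones.
On this sheaf~$\mathrm C^{-1} - 1$ acts as the Artin--Schreier map. Thus, \eqref{eq:nu} gives
\begin{equation*}
f_*\nu = \nu, \qquad R^1f_*\nu = \mathcal P/p, \qquad R^2f_*\nu = 0 \qquad \text{on~$U$}.
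\end{equation*}
By Lemma~\ref{lem:affine} and the Leray spectral sequence, we obtain an embedding
\begin{equation*}
\rH^2(V,\nu) \hookrightarrow \rH^1(U,\mathcal P/p) = \rH^1(U_1,\ZZ/p).
\end{equation*}
Here~$U_1$ is the double cover parameterizing rulings if the fibers are quadric surfaces, and~$U_1 = U$ otherwise.
For each closed point~$y \in U_1$ the corresponding fiber contains a line over~$k(y)$,
belonging to the given ruling in the first case; for a conic we take the fiber itself.
The value of the image of~$\tilde\beta$ on the Frobenius element of~$y$ is the restriction of~$\tilde\beta$ to this line, which is zero.
We conclude by the Chebotarev theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:tate}}]
Let~$T = \rH^{2d-2}(X,\ZZ_p(d-1))$, let~$T_0 \subset T$ be the image of~$\cl_X$,
and let~$T_1 \subset T$ be the preimage of~$\Pic(S) \otimes \ZZ_p$ under~$f_*$. We must show that~$T_0 = T_1$.
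Since~$T_p\Br(S)$ is torsion free, $T_1 \cap pT = pT_1$.
By Nakayama's lemma it is enough to check that any~$x \in T_1$ belongs to~$T_0 + pT$.

By~\eqref{eq:duality} the finite group~$\Phi = \rH^3(X,\Gm)[p]$ is dual to~$T/p$.
Let~$\Phi_0 \subset \Phi$ be the annihilator of the vertical curves.
By Lemma~\ref{lem:vertical} there is a finite subgroup~$A \subset \rH^3_Y(X,\Gm)[p]$ mapping onto~$\Phi_0$.
By Lemma~\ref{lem:affine} it satisfies the assumption of~\S\ref{sec:moving}.
Let~$n_0$ and~$\Lambda$ be given by Proposition~\ref{prop:moving}, and write~$|P_{n_0}/\Lambda| = ep^r$ with~$p \nmid e$.
Choose~$L \in \Pic(S)$ congruent to~$f_*x$ modulo~$p^r$.

We claim that there is~$z \in \rZ(X,Y)$ such that
\begin{equation}
\label{eq:z}
a(z) = \langle a, x \rangle \quad\text{for all~$a \in A$,}
\qquad\text{and}\qquad
[f_*z]_{n_0} = L\vert_{n_0D} \quad\text{in~$P_{n_0}/p^r$}.
\end{equation}
By duality for finite abelian groups, it is enough to consider~$a \in A$ and a character~$\chi$ of~$P_{n_0}/p^r$
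such that~$a(b) + \chi([f_*b]_{n_0}) = 0$ for all branches~$b$, and to show that~$\langle a,x \rangle + \chi(L) = 0$.
By Proposition~\ref{prop:characters} the character~$\chi$ is given by some~$\gamma \in \rH^3_D(S,\Gm)\{p\}$.
Then~$a + f^*\gamma = 0$ by Proposition~\ref{prop:detect}\ref{it:detect-h3}.
Using~\eqref{eq:sum}, we obtain
\begin{equation*}
\langle a, x \rangle = -\langle \gamma, f_*x \rangle = -\chi(L),
\end{equation*}
which proves the claim.

Now~$ez$ and~$eL$ satisfy~\eqref{eq:condition}. Let~$C$ be the curve provided by Proposition~\ref{prop:moving}.
Severi--Brauer varieties and smooth quadrics of positive dimension over a global field
satisfy the Hasse principle and weak approximation.
Hence~$V_{k(C)}$ has a rational point arbitrarily close, at the places over~$D$, to the adelic point of Remark~\ref{rem:adelic}.
Let~$Z \subset X$ be its closure.
By~\eqref{eq:sum}, \eqref{eq:z}, and Lemma~\ref{lem:newton}, we have~$\langle a, \cl_X(Z) \rangle = e\langle a, x \rangle$ for all~$a \in A$.
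Thus, $ex - \cl_X(Z)$ is orthogonal to~$\Phi_0$, so modulo~$p$ it is a combination of classes of vertical curves.
Since~$p \nmid e$, we conclude that~$x \in T_0 + pT$.
\end{proof}

\subsection{Unramified cohomology}

For smooth~$X$, the group~$\rH^3_\nr(X,\QQ/\ZZ(2))$ is the group of sections of the Zariski sheaf associated with~$\rH^3(-,\QQ/\ZZ(2))$.
We use three facts, all of which include the $p$-primary part.
First, this group embeds into~$\rH^3(k(X),\QQ/\ZZ(2))$;
for smooth projective varieties it is functorial for dominant rational maps and is unchanged on multiplying by~$\PP^1$, see~\cite{GS,CHK}.
Second, it vanishes for smooth projective surfaces over~$k$, see~\cite{CSS,Ka86}.
Third, there is an exact sequence~\cite[\S2]{Kah}
\begin{equation}
\label{eq:kahn}
0 \to \CH^2(X) \to \rH^4(X,\ZZ(2)) \to \rH^3_\nr(X,\QQ/\ZZ(2)) \to 0,
\end{equation}
where the middle term is \'etale motivic cohomology.

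\begin{proof}[Proof of Theorem~\textup{\ref{thm:conic}}]
Set~$I = \rH^3_\nr(X,\QQ/\ZZ(2))$.
The generic fiber has a point over a separable extension of~$k(S)$ of degree at most~$2$.
Let~$S'$ be a smooth projective model of this extension.
We obtain a dominant rational map~$S' \times \PP^1 \dashrightarrow X$ of degree at most~$2$, and the pullback of~$I$ along it is zero.
Applying corestriction for the function fields, we see that~$2I = 0$.

Let~$M = \rH^4(X,\ZZ(2))$.
By~\cite{GL} the reduction of the motivic complex modulo~$2^r$ is~$\ZZ/2^r(2)$, so~$M/2^r$ embeds into~$\rH^4(X,\ZZ/2^r(2))$.
Hence~$\widehat M = \varprojlim M/2^r$ is a submodule of~$\rH^4(X,\ZZ_2(2))$.
It contains the image of~$\cl_X$ as a closed submodule, and by~\eqref{eq:kahn} the quotient is~$\varprojlim I/2^r = I$.
Therefore, $I$ embeds into~$\Coker(\cl_X)$.
The latter group is torsion free by Theorem~\ref{thm:tate}, so~$I = 0$.
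\end{proof}

\subsection{Zero-cycles of degree one}

For the second case of Theorem~\ref{thm:zero} we need Harari's specialization argument~\cite{Ha}.

\begin{lemma}
\label{lem:specialization}
In case~\ref{it:bm} of Theorem~\textup{\ref{thm:zero}}, there are a dense open subset~$\mathsf U \subset \PP^1_K$,
a finite subgroup~$A_0 \subset \Br(\mathsf X_{\mathsf U})$, and a connected finite \'etale Galois cover~$\mathsf U' \to \mathsf U$,
such that~$A_0$ surjects onto~$\Coker(\Br K(c) \to \Br(\mathsf X_c))$ for each closed point~$c \in \mathsf U$ with connected preimage in~$\mathsf U'$.
\end{lemma}

\begin{proof}
Let~$F = K(\PP^1)$.
For small~$\mathsf U$ all fibers are smooth, and rational over the separable closures of their residue fields.
Over these closures they have trivial Brauer group and free Picard group of finite rank,
and they satisfy~$\rH^1(\cO) = \rH^2(\cO) = 0$ by~\cite{CR}.
After shrinking~$\mathsf U$, the relative Picard sheaf is a lattice~$\mathcal P$ split by a Galois cover~$\mathsf U'$ with group~$G$.
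If~$c$ has connected preimage, the Hochschild--Serre spectral sequence embeds the cokernel in question
into~$\rH^1(K(c),\mathcal P) = \rH^1(G,\mathcal P)$.

The Brauer group of the generic fiber surjects onto~$\rH^1(F,\mathcal P) = \rH^1(G,\mathcal P)$, because~$\rH^3(F,\Gm) = 0$.
Indeed, the $p$-primary part of the last group vanishes by Lemma~\ref{lem:affine}.
The other parts vanish by Faddeev's exact sequence,
since~$K$ has cohomological dimension~$2$ and~$\rH^2(K',\QQ/\ZZ) = 0$ for every global field~$K'$.
Let~$A_0$ be generated by lifts of the elements of~$\rH^1(G,\mathcal P)$, and shrink~$\mathsf U$ so that they extend.
The lemma follows from the compatibility of the spectral sequences with specialization.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:zero}}]
Let~$B$ be the smooth projective curve with function field~$K$, let~$S \to B$ be a regular projective model of~$\mathsf C$,
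and let~$f \colon X \to S$ be a projective model of the fibration.
In case~\ref{it:bm} we take~$S = \PP^1 \times B$, so~$\Br(S)$ is finite in both cases.
In case~\ref{it:bm} we take~$A_0$ and the cover from Lemma~\ref{lem:specialization}; in case~\ref{it:hp} we take both to be trivial.

Choose a nonempty finite set~$\Sigma \subset B$ outside which~$X$ is smooth over~$B$.
Choose~$D$ containing the fibers of~$S$ over~$\Sigma$ and the closures of the finitely many exceptional points of~$\mathsf C$.
Enlarging~$D$, we may assume that we are in the setting of~\S\ref{sec:moving}, that~$A_0 \subset \Br(V)$,
and that the cover extends to a finite \'etale Galois cover~$U' \to U$.
Let~$A$ be the image of~$A_0$ in~$\rH^3_Y(X,\Gm)$, and let~$n_0$ and~$\Lambda$ be given by Proposition~\ref{prop:moving}.
Let~$N \ge 2$ be the degree of some zero-cycle on~$\mathsf X$, and set~$\Lambda' = \Lambda \cap NP_{n_0}$.

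Let~$(z_v)$ be the given family of local zero-cycles.
By the moving lemma for zero-cycles we may assume that, for~$v \in \Sigma$, they are supported on~$V$.
The valuation rings of their points define a local cycle~$z_\Sigma \in \rZ(X,Y)$.
We claim that there is a local cycle~$z_1$, with all centers lying over~$B \setminus \Sigma$, such that~$z = z_\Sigma + z_1$ satisfies
\begin{equation}
\label{eq:z-bm}
z^A = 0
\qquad\text{and}\qquad
[f_*z]_{n_0} - L\vert_{n_0D} \in \Lambda' \quad\text{for some~$L \in \Pic(S)$}.
\end{equation}
Consider~$\alpha \in A_0$ and a character~$\chi$ of~$P_{n_0}$, trivial on~$\Lambda'$ and on~$\Pic(S)$,
such that~$\alpha(b) + \chi([f_*b]_{n_0}) = 0$ for all branches~$b$ centered over~$B \setminus \Sigma$.
As before, it is enough to show that the same equality holds for~$z_\Sigma$.

By Proposition~\ref{prop:characters}, $\chi$ is given by a class~$\gamma \in \rH^3_D(S,\Gm)$.
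Its image in~$\rH^3(S,\Gm)$ is orthogonal to~$\Pic(S)$, hence is zero by~\eqref{eq:duality} and the finiteness of~$\Br(S)$.
So~$\gamma$ is the boundary of some~$\alpha' \in \Br(U)$.
By Proposition~\ref{prop:detect}\ref{it:detect-br}, the class~$\alpha + f^*\alpha'$ extends to the part of~$X$ over~$B \setminus \Sigma$.
In particular, it lies in~$\Br(\mathsf X)$ and vanishes on~$z_v$ for all~$v \notin \Sigma$.
Since~$(z_v)$ is orthogonal to~$\Br(\mathsf X)$, it vanishes on~$z_\Sigma$. This proves the claim.

We apply Proposition~\ref{prop:moving} to~$z$, $L$, $N$, and~$U'$, and obtain a curve~$C$.
For~$v \in \Sigma$ the class~$[f_*z]_{n_0}$ has degree~$\deg(z_v) = 1$ on the fiber~$S_v$.
By~\eqref{eq:z-bm}, both~$L$ and~$C$ have degree~$1$ modulo~$N$ on this fiber.
Thus, the generic point of~$C$ is a closed point~$c \in \mathsf C$ of degree~$1$ modulo~$N$.

By Remark~\ref{rem:adelic} the fiber~$\mathsf X_c$ has an adelic point.
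It is orthogonal to~$A_0$: the places over~$U$ contribute nothing, and the places over~$D$ contribute~$z^A = 0$.
In case~\ref{it:bm} it is therefore orthogonal to~$\Br(\mathsf X_c)$, by Lemma~\ref{lem:specialization} and global reciprocity.
In both cases~$\mathsf X_c$ has a zero-cycle of degree~$1$ over~$K(c)$.
Its degree over~$K$ is~$1$ modulo~$N$, and it remains to subtract a multiple of a zero-cycle of degree~$N$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:examples}}]
The first part is case~\ref{it:hp} of Theorem~\ref{thm:zero}, because~$\Br(\PP^1 \times B) = 0$.
For the second, assume that the surface has an adelic point orthogonal to its Brauer group.
The base of the conic bundle is a curve of genus zero with points everywhere locally, so it is~$\PP^1$.
By the first part the surface has a point of odd degree.
As it is an intersection of two quadrics, it has a rational point by the theorems of Amer--Brumer and Springer,
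which hold in all characteristics~\cite[\S\S17--18]{EKM}.
\end{proof}

\end{document}
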